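\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ini}{{\rm in}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title[Elastic vortex sheets by the energy method]
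{Nonlinear stability of three-dimensional compressible elastic vortex sheets by the energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Huang, Wang and Yuan on the existence and nonlinear stability of compressible vortex sheets in three-dimensional isentropic elastodynamics. The unknowns are the pressure, the tangential derivatives of two material labels and of the function that straightens the front, and a few transported quantities. In these variables the free boundary problem becomes a symmetric hyperbolic system on two fixed half-spaces, and the interface conditions say only that two of the unknowns are continuous. The linearized problem obeys an energy estimate without loss of derivatives, and the contraction principle gives the solution. No normal mode analysis, paradifferential calculus or Nash--Moser iteration is used. The proof also doubles the upper bound on the velocity jump, removes the stability condition involving the sound speed, and lowers the loss of regularity.
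\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A vortex sheet is a moving surface along which two parts of an inviscid medium slide past each other. The pressure and the normal velocity are continuous across it, and the tangential velocity jumps. We study such surfaces for the equations of isentropic neo-Hookean elastodynamics in $\R^3$:
\begin{equation}\label{elastic}
\begin{cases}
\p_t\rho+\dv(\rho v)=0,\\
\p_t(\rho v)+\dv(\rho v\otimes v)+\nabla p=\dv(\rho FF^\top),\\
(\p_t+v\cdot\nabla)\cF_k=(\cF_k\cdot\nabla)v,\qquad \dv(\rho\cF_k)=0,\qquad k=1,2,3.
\end{cases}
\end{equation}
Here $\rho$ is the density, $v$ is the velocity, $\cF_1,\cF_2,\cF_3$ are the columns of the deformation gradient $F$, and the pressure $p=p(\rho)$ is smooth and increasing.

\subsection{History Review}
Planar vortex sheets for the compressible Euler equations are violently unstable in three dimensions \cite{Miles,Serre}. In two dimensions the supersonic ones are nonlinearly stable, by the work of Coulombel and Secchi \cite{CS}. A magnetic field can stabilize a three-dimensional sheet. This was proved by Chen--Wang \cite{CW} and Trakhinin \cite{T09}, using a secondary symmetrization introduced in \cite{T05} and the Nash--Moser method.

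Elasticity has a similar effect. The two-dimensional theory is due to Chen--Hu--Wang \cite{CHW1,CHW2} and Chen--Hu--Wang--Wang--Yuan \cite{CHWWY}. In three dimensions, Chen, Huang, Wang and Yuan determined the range of linear stability in \cite{CHWY1}, and proved nonlinear stability in part of that range in \cite[Theorem 2.1]{CHWY}. The latter is the theorem reproved here. We know of no other proof of it. Incompressible elastic sheets were constructed by Li--Wang--Zhang \cite{LWZ}. The compressible one-phase problem was solved by Trakhinin \cite{T18} with a Nash--Moser scheme, and by Zhang \cite{Z} with energy estimates in Lagrangian coordinates under the Rayleigh--Taylor sign condition.

\subsection{Difficulties of the Classical Approach}
In the variables $(\rho,v,F)$ the front is a characteristic free boundary, and the uniform Kreiss--Lopatinski\u{\i} condition fails. The proof in \cite{CHWY} therefore paralinearizes the problem, triangularizes it microlocally, and treats separately the roots of the Lopatinski\u{\i} determinant, the poles of the symbol, and their collisions. The resulting estimate loses a derivative, which is recovered by Nash--Moser iteration. Lagrangian coordinates are not an immediate remedy, since the two phases slip and the interface conditions become nonlocal.

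\subsection{Resolution by a Change of Unknowns}
We keep the Eulerian horizontal coordinates $x'=(x_1,x_2)$, which the two phases share, and straighten the front by a function $\Phi$ whose graphs $\Phi(t,\cdot,x_3)$ move with the medium. We then add two material labels $a=(a_1,a_2)$ and put $w=(a,\Phi)$. The velocity and the deformation gradient are algebraic functions of $\p_tw,\p_1w,\p_2w$ and of transported quantities. The momentum equation takes the form
\[
R\Big(\p_t^2w+2\sum_{i\le2} v_i\p_i\p_tw-\sum_{i,j\le2}\sigma_{ij}\p_i\p_jw\Big)+B\nabla p=\text{lower order terms},
\]
with $R$ positive definite and $\sigma_{ij}=(FF^\top)_{ij}-v_iv_j$. Three observations give the theorem.
\begin{enumerate}
\item If $\sigma$ is positive definite, this equation and the conservation of mass form a symmetric hyperbolic system for $(\p_tw,\p_1w,\p_2w,p)$. Positivity of $\sigma$ is our only stability condition.
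\item The normal energy flux of this system is $p\,\p_t\Phi$, and the interface conditions state that $p$ and $\p_t\Phi$ are continuous. They are linear, have constant coefficients, and produce no boundary term.
\item The operator in parentheses is scalar and contains no normal derivative. Hence a div--curl argument controls the normal derivatives without any boundary condition.
\end{enumerate}
The front is recovered at the end as the trace of $\Phi$. It is never estimated through the boundary conditions, and this is why no derivative is lost in the iteration.

Several ingredients are borrowed. The choice of $\Phi$ is that of \cite{FM,CS,CHWY}. Material labels are standard Eulerian unknowns in elasticity \cite{LLZ,ST}, and the second-order form of the momentum equation is familiar in Lagrangian coordinates \cite{Z}. The energy is modeled on that of Frieman and Rotenberg \cite{FR} for displacements of a moving medium. The idea of seeking a symmetrization that makes the interface conditions dissipative is Trakhinin's \cite{T05}. Our linear existence proof follows Friedrichs \cite{F}; see \cite{Rauch,Secchi} for the general theory of characteristic boundaries. Normal derivatives are recovered from divergence and vorticity in \cite{Schochet,CS,CHWWY,CHWY}. What appears to be new is the reduction of the nonlinear two-phase problem to the system in (1)--(2). Apart from standard facts on Sobolev spaces, the only result we quote is the classical existence theorem for the symmetric hyperbolic Cauchy problem on $\R^3$.

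\medskip
Section \ref{sec:form} states the problem and the theorem. Section \ref{sec:sym} introduces the symmetric system, and Section \ref{sec:lin} solves its linear version. Section \ref{sec:app} constructs an approximate solution, and Section \ref{sec:iter} completes the proof.

\section{Formulation, Notation and Main Result}\label{sec:form}

\subsection{The Vortex Sheet Problem}
A prime on a vector denotes its first two components, $F'$ is the $2\times3$ matrix formed by the first two rows of $F$, and $\nabla'=(\p_1,\p_2)$. Repeated indices $i,j$ are summed over $1,2$. We write $\p_0=\p_t$, $\R^3_\pm=\{\pm x_3>0\}$, and $[g]$ for the jump of $g$ across $x_3=0$.

The front is straightened by the map $x\mapsto(x',\Phi(t,x))$, which turns derivatives into
\[
\p_\alpha^\Phi=\p_\alpha-\frac{\p_\alpha\Phi}{\p_3\Phi}\p_3\quad(\alpha=0,1,2),\qquad \p_3^\Phi=\frac1{\p_3\Phi}\p_3 .
\]
Put $D^\Phi=\p_t^\Phi+v\cdot\nabla^\Phi$. The problem is to find $U=(\rho,v,F)$ and $\Phi$ such that, for $x_3\neq0$,
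\begin{equation}\label{interior}
\begin{cases}
D^\Phi\rho+\rho\dv^\Phi v=0,\\
\rho\big(D^\Phi v-\sum_{k}(\cF_k\cdot\nabla^\Phi)\cF_k\big)+\nabla^\Phi p=0,\\
D^\Phi\cF_k=(\cF_k\cdot\nabla^\Phi)v,\qquad k=1,2,3,\\
\p_t\Phi+v'\cdot\nabla'\Phi=v_3,\qquad \p_3\Phi\ge\tfrac12,
\end{cases}
\end{equation}
and
\begin{equation}\label{jump}
[\Phi]=0,\quad[\rho]=0\quad\text{on }x_3=0,\qquad\qquad (U,\Phi)|_{t=0}=(U^\ini,\Phi^\ini).
\end{equation}
The front is the graph of $\varphi=\Phi|_{x_3=0}$. The last line of \eqref{interior} gives the kinematic condition $\p_t\varphi+v'\cdot\nabla'\varphi=v_3$ on both of its sides. There are also two constraints, for $k=1,2,3$:
\begin{align}
F_{3k}&=\cF_k'\cdot\nabla'\Phi,\label{c1}\\
\dv^\Phi(\rho\cF_k)&=0.\label{c2}
\end{align}
A solution of \eqref{interior}--\eqref{c2} is a vortex sheet for \eqref{elastic}. On setting $(U^\pm,\Phi^\pm)(t,x)=(U,\Phi)(t,x',\pm x_3)$ for $x_3>0$, problem \eqref{interior}--\eqref{jump} becomes exactly the problem of \cite[Section 2.1]{CHWY}.

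The background is the planar sheet
\begin{equation}\label{background}
\bar U=(\bar\rho,\ \pm\bar v e_1,\ \pm\bar F)\quad\text{in }\R^3_\pm,\qquad \bar\Phi=x_3,
\end{equation}
where $\bar\rho>0$, $p'(\bar\rho)>0$, and the constant matrix $\bar F$ has rows $\mathrm F_1,\mathrm F_2,0$. We write $\Pi^\perp_{\mathrm F_2}(\mathrm F_1)$ for the component of $\mathrm F_1$ orthogonal to $\mathrm F_2$.

\subsection{Main Result and Discussion}
Sobolev norms of functions of $x$ are taken on the two half-spaces separately and then added.

\begin{theorem}\label{thm:main}
Let $T>0$ and let $s_0\ge7$ be an integer. Assume that the background \eqref{background} satisfies $\mathrm F_1\times\mathrm F_2\ne0$ and
\begin{equation}\label{stab}
\bar v^2<|\Pi^\perp_{\mathrm F_2}(\mathrm F_1)|^2 .
\end{equation}
Then there are $\epsilon,C>0$ with the following property. Let $(U^\ini,\Phi^\ini)$ satisfy \eqref{c1}, be compatible up to order $s_0-2$ {\rm(}Definition \ref{def:comp}{\rm)}, and obey
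\[
\epsilon_0:=\|U^\ini-\bar U\|_{H^{s_0}(\R^3_\pm)}+\|\Phi^\ini-x_3\|_{H^{s_0+1}(\R^3_\pm)}\le\epsilon .
\]
Then problem \eqref{interior}--\eqref{jump} has a solution on $[0,T]$, and
\[
\|U-\bar U\|_{H^{s_0-3}((0,T)\times\R^3_\pm)}+\|\Phi-x_3\|_{H^{s_0-2}((0,T)\times\R^3_\pm)}+\|\varphi\|_{H^{s_0-5/2}((0,T)\times\R^2)}\le C\epsilon_0 .
\]
The solution satisfies \eqref{c1}, and it satisfies \eqref{c2} if the data do.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 2.1]{CHWY}. That theorem assumes $s_0\ge14$, $\mathrm F_1\times\mathrm F_2\neq0$, $\bar v^2<\frac14|\Pi^\perp_{\mathrm F_2}(\mathrm F_1)|^2$, and a second bound $\bar v^2<\mathrm G(\mathrm F_1,\mathrm F_2)$, which involves the sound speed and forces it to be positive. Its data $(U^\ini-\bar U,\varphi^\ini)$ are compactly supported, small in $H^{s_0+1/2}\times H^{s_0+1}$, and compatible up to order $s_0$ in the sense of \cite[Definition 5.1]{CHWY}. That definition provides a function $\Phi^\ini$ with trace $\varphi^\ini$ and
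\[
\|\Phi^\ini-x_3\|_{H^{s_0+3/2}}\le C\|\varphi^\ini\|_{H^{s_0+1}},
\]
for which \eqref{c1} and the conditions of Definition \ref{def:comp} hold up to order $s_0$. So our hypotheses are met. The conclusion in \cite{CHWY} is the existence of a solution with $(U-\bar U,\Phi-x_3)\in H^{s_0-8}$ and $\varphi\in H^{s_0-7}$, which follows from ours.
\end{remark}

\begin{remark}\label{rem:sigma}
On both sides of the background sheet, the matrix $\sigma=F'F'^\top-v'\otimes v'$ equals
\[
\bar\sigma=\begin{pmatrix}|\mathrm F_1|^2-\bar v^2&\mathrm F_1\cdot\mathrm F_2\\ \mathrm F_1\cdot\mathrm F_2&|\mathrm F_2|^2\end{pmatrix},\qquad
\det\bar\sigma=|\mathrm F_2|^2\big(|\Pi^\perp_{\mathrm F_2}(\mathrm F_1)|^2-\bar v^2\big).
\]
Thus the hypotheses on the background say that $\bar\sigma$ is positive definite. This is also the stability condition of \cite{LWZ} for incompressible sheets, evaluated at \eqref{background}.
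\end{remark}

\subsection{Function Spaces}
From now on
\[
s=s_0-3\ge4,\qquad \Omega=(-T,T)\times(\R^3_+\cup\R^3_-).
\]
We denote by $\|\cdot\|_r$ the norm of $H^r(\Omega)$ and put $H^\infty=\bigcap_rH^r$. Functions in $H^s(\Omega)$ are $C^1$ up to the boundary on each side, with bounded derivatives. A derivative $\p^\beta$, $\beta=(\beta_0,\dots,\beta_3)$, is \emph{tangential} if $\beta_3=0$. A function \emph{vanishes in the past} if it is zero for $t<0$. The constants implicit in $\lesssim$ depend only on $T$, $s$, the pressure law and the background.

\begin{lemma}\label{lem:calc}
Let $\|z^*\|_s\le\delta$ with $\delta$ small. Let $c=c(z^*)$ be a smooth function of $z^*$, possibly a different one on each side, and let $\bar c=c(0)$. If $\p$ is any first derivative and $|\beta|\le r\le s$, then
\begin{gather*}
\|(c-\bar c)g\|_r+\|[\p^\beta,c]\p g\|_0+\|[\p^\beta,c]g\|_0\lesssim\delta\|g\|_r,\qquad
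\|(\p c)g\|_{s-1}\lesssim\delta\|g\|_{s-1}.
\end{gather*}
\end{lemma}

\begin{proof}
Moser's composition inequality gives $\|c-\bar c\|_s\lesssim\delta$. Now use the Leibniz rule and the inclusion $H^{r_1}\cdot H^{r_2}\subset L^2$, valid in four dimensions for $r_1,r_2\ge0$ and $r_1+r_2>2$. In each product that occurs, $r_1+r_2\ge s-1\ge3$.
\end{proof}

\section{Reduction to a Symmetric Hyperbolic System}\label{sec:sym}

\subsection{The New Unknowns}
We use the unknown
\[
Z=(u_0,u_1,u_2,p,\theta),\qquad u_\alpha=(u_\alpha',u_\alpha^3)\in\R^3,\qquad \theta=(m,G,b,\ell)\in\R\times\R^{2\times3}\times\R^2\times\R^2 .
\]
It will turn out that $u_\alpha=\p_\alpha(a,\Phi)$, where $a$ is the initial horizontal position of a particle, and that $\theta$ is constant along particle paths. The columns of $G$ are denoted by $G_k$. The initial value $Z^\ini$ is obtained by evaluating the following expressions on $(U^\ini,\Phi^\ini)$:
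\begin{equation}\label{Zin}
\begin{gathered}
u_0=(-v',\,v_3-v'\cdot\nabla'\Phi),\qquad u_j=\p_j(x',\Phi),\qquad p=p(\rho),\\
m=\rho\,\p_3\Phi,\qquad G=F',\qquad b=\sum_k(G_k\cdot\nabla')G_k,\qquad \ell=\nabla'\log m .
\end{gathered}
\end{equation}
Applied to \eqref{background}, these formulas give a state $\bar Z$ that is constant on each side. It has $\bar u_0^3=0$ and $\bar b=\bar\ell=0$, and the same pressure on both sides.

For $Z$ near $\bar Z$, let $A$ be the $2\times2$ matrix with columns $u_1',u_2'$, and let $n=(u_1^3,u_2^3)$. We define $U=U(Z)$ by
\begin{equation}\label{UZ}
\rho=\rho(p),\qquad v'=-A^{-1}u_0',\qquad v_3=u_0^3+n\cdot v',\qquad F'=A^{-1}G,\qquad F_{3k}=n\cdot\cF_k',
\end{equation}
where $\rho(\cdot)$ is the local inverse of the pressure law. We also define the following smooth functions of $Z$:
\begin{equation}\label{coef}
\begin{gathered}
J=\frac{m\det A}{\rho},\qquad \kappa=\frac J{\rho\,p'(\rho)},\qquad \sigma=F'F'^\top-v'\otimes v',\\
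K=\begin{pmatrix}-A^{-1}&0\\-n^\top A^{-1}&1\end{pmatrix},\qquad R=\rho JK^\top K,\qquad
B=\begin{pmatrix}-JA^{-\top}&0\\0&1\end{pmatrix}.
\end{gathered}
\end{equation}
At $\bar Z$ we have $A=I$, $J=1$, $R=\bar\rho I$, $B=\diag(-1,-1,1)$ and $\sigma=\bar\sigma$. By Remark \ref{rem:sigma}, we may fix a closed ball around each of the two values of $\bar Z$ on which $A$ is invertible, $J\ge\frac12$, and $\kappa,R,\sigma$ are positive definite. All states below lie in these balls.

\subsection{The Symmetric System}
Put $\dv_B\xi=\sum_{l=1}^3Be_l\cdot\p_l\xi$ and $D=\p_t+v_i\p_i$. The new system is
\begin{subequations}\label{S}
\begin{align}
R\big(\p_tu_0+2v_i\p_iu_0-\sigma_{ij}\p_iu_j+(b,0)\big)+B\nabla p&=0,\label{S1}\\
\sigma_{ij}R(\p_tu_j-\p_ju_0)&=0,\qquad i=1,2,\label{S2}\\
\kappa\,\p_tp+\dv_Bu_0-Ju_0'\cdot\ell&=0,\label{S3}\\
D\theta&=0,\label{S4}
\end{align}
\end{subequations}
with the interface conditions
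\begin{equation}\label{SB}
[u_0^3]=0,\qquad[p]=0 .
\end{equation}
In terms of $z=Z-\bar Z$, system \eqref{S} reads $L(z)z=0$, where
\[
L(z)=\cA_0(z)\p_t+\cA_1(z)\p_1+\cA_2(z)\p_2+\cA_3\p_3+E(z).
\]
The zero-order part collects the terms $R(b,0)$ and $-Ju_0'\cdot\ell$, regarded as linear in $(b,\ell)$. Thus $E(z)$ acts only on the $\theta$-component and does not enter the $\theta$-equation.

For vectors $y=(\xi_0,\xi_1,\xi_2,q,\vartheta)$ and $\tilde y$ of the same shape as $Z$, we read off from \eqref{S} that
\begin{equation}\label{forms}
\begin{aligned}
\tilde y\cdot\cA_0y&=\tilde\xi_0\cdot R\xi_0+\sigma_{ij}\,\tilde\xi_i\cdot R\xi_j+\kappa\,\tilde qq+\tilde\vartheta\cdot\vartheta,\\
\tilde y\cdot\cA_iy&=2v_i\,\tilde\xi_0\cdot R\xi_0-\sigma_{ij}(\tilde\xi_0\cdot R\xi_j+\tilde\xi_j\cdot R\xi_0)+(q\tilde\xi_0+\tilde q\xi_0)\cdot Be_i+v_i\,\tilde\vartheta\cdot\vartheta,\\
\tilde y\cdot\cA_3y&=q\tilde\xi_0^3+\tilde q\xi_0^3 .
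\end{aligned}
\end{equation}
So all four matrices are symmetric, $\cA_0$ is positive definite, and $\cA_3$ is the same constant matrix on both sides.

\subsection{Return to the Original Variables}

\begin{proposition}\label{prop:back}
Let $\mathcal O$ be $\R^3$, $\R^3_+$ or $\R^3_-$, and let $I$ be a compact interval containing $0$. Let $(U^\ini,\Phi^\ini)$ satisfy \eqref{c1} on $\mathcal O$. Suppose that $Z$ is a $C^1$ solution of \eqref{S} on $I\times\overline{\mathcal O}$ with bounded derivatives and with $Z|_{t=0}=Z^\ini$. Then
\[
U=U(Z),\qquad \Phi=\Phi^\ini+\int_0^tu_0^3\,dt'
\]
satisfy \eqref{interior} and \eqref{c1}, take the initial values $(U^\ini,\Phi^\ini)$, and obey
\begin{equation}\label{gradPhi}
\nabla_{t,x}\Phi=(u_0^3,u_1^3,u_2^3,J).
\end{equation}
If \eqref{c2} holds at $t=0$, it holds for all $t\in I$.
\end{proposition}

\begin{proof}
The initial values are correct by \eqref{Zin}, \eqref{UZ} and \eqref{c1}. Also $J=\p_3\Phi$ at $t=0$.

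\smallskip\noindent\emph{Step 1: the potentials.}
Let $w=(a,\Phi)=(x',\Phi^\ini)+\int_0^tu_0\,dt'$. By \eqref{S2}, $\p_tu_j=\p_ju_0$, so $u_\alpha=\p_\alpha w$ for $\alpha=0,1,2$. In particular $w$ is $C^2$ in $(t,x')$, $A=\nabla'a$ and $n=\nabla'\Phi$. Put $Y_k=\cF_k'\cdot\nabla'$ and $X=(x',\Phi)$. Then \eqref{UZ} says that
\begin{equation}\label{DaX}
Da=0,\qquad Y_ka=G_k,\qquad DX=v,\qquad Y_kX=\cF_k .
\end{equation}
The functions $\theta$ and $\theta^\ini(a,x_3)$ are both annihilated by $D$ and agree at $t=0$. The trajectories of $D$ exist on $I$ and stay in horizontal planes, so $\theta=\theta^\ini(a,x_3)$. The chain rule, \eqref{Zin} and \eqref{DaX} now give
\begin{equation}\label{chain}
\p_t\log m=\ell\cdot u_0',\qquad \sum_kY_kG_k=b .
\end{equation}
Since $\dv_Bu_0=\p_3u_0^3-J\tr(A^{-1}\p_tA)$, equation \eqref{S3} becomes
\[
\p_3u_0^3=J\,\p_t\big(\log m+\log\det A-\log\rho\big)=\p_tJ .
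\]
Hence $\p_3\Phi=J\ge\frac12$. This proves \eqref{gradPhi} and shows that $\Phi\in C^2$. The third components of the last two identities in \eqref{DaX} are the equation for $\Phi$ in \eqref{interior} and the constraint \eqref{c1}. They imply
\[
D^\Phi=D,\qquad \cF_k\cdot\nabla^\Phi=Y_k .
\]

\smallskip\noindent\emph{Step 2: the deformation gradient.}
The commutator $[D,Y_k]$ is a combination of $\p_1$ and $\p_2$, and $[D,Y_k]a=DG_k=0$. Since $\nabla'a$ is invertible, $[D,Y_k]=0$. Therefore $D\cF_k=DY_kX=Y_kDX=Y_kv$.

\smallskip\noindent\emph{Step 3: the density.}
Differentiating $Da=0$ in $x'$ gives $DA=-A\nabla'v'$, so $D\log\det A=-\dv'v'$. Differentiating $D\Phi=v_3$ in $x_3$ gives $DJ=\p_3v_3-n\cdot\p_3v'$. As $\rho=m\det A/J$ and $Dm=0$,
\[
D\log\rho=-\dv'v'-J^{-1}(\p_3v_3-n\cdot\p_3v')=-\dv^\Phi v .
\]

\smallskip\noindent\emph{Step 4: the momentum.}
Let $\Box=D^2-\sum_kY_k^2$ and $P=\p_t^2+2v_i\p_i\p_t-\sigma_{ij}\p_i\p_j$. Then $\Box=P+(\Box x')\cdot\nabla'$. By \eqref{DaX} and \eqref{chain},
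\[
-b=\Box a=Pa+A\,\Box x',\qquad \Box\Phi=P\Phi+n\cdot\Box x' .
\]
Solving for $\Box x'$, we find $\Box X=K\big(Pw+(b,0)\big)$. Moreover
\[
\nabla^\Phi p=\big(\nabla'p-J^{-1}n\,\p_3p,\ J^{-1}\p_3p\big),\qquad\text{so}\qquad JK^\top\nabla^\Phi p=B\nabla p .
\]
Thus \eqref{S1} is the equation $JK^\top(\rho\,\Box X+\nabla^\Phi p)=0$. Since $K$ is invertible and $\Box X=Dv-\sum_kY_k\cF_k$, this is the momentum equation.

\smallskip\noindent\emph{Step 5: the divergence constraint.}
For any field $V$ we have $J\dv^\Phi V=\dv'(JV')+\p_3(V_3-n\cdot V')$. Hence, by \eqref{c1} and the Piola identity,
\[
J\dv^\Phi(\rho\cF_k)=\dv'\big((\det A)A^{-1}mG_k\big)=(\det A)\,\big(\dv'(m^\ini G_k^\ini)\big)(a,x_3).
\]
If this vanishes at $t=0$, then $\dv'(m^\ini G_k^\ini)=0$, and it vanishes for all $t$.
\end{proof}

\section{Well-posedness of the Linear Problem}\label{sec:lin}

In this section the coefficients are evaluated at $\bar Z+z^*$ for a given function $z^*$, and $L=L(z^*)$. The unknown is $y=(\xi_0,\xi_1,\xi_2,q,\vartheta)$. We call $y\in H^1(\Omega)$ \emph{admissible} if it vanishes in the past and $[\xi_0^3]=[q]=0$.

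\begin{theorem}\label{thm:lin}
There is $\delta_0>0$ such that the following holds whenever $\|z^*\|_s\le\delta_0$. Every admissible $y$ satisfies
\begin{equation}\label{L2}
\|y\|_0\lesssim\|Ly\|_0 .
\end{equation}
If $f\in H^s(\Omega)$ vanishes in the past, then $Ly=f$ has a unique admissible solution, and
\begin{equation}\label{Hs}
\|y\|_s\lesssim\|f\|_s .
\end{equation}
\end{theorem}

\subsection{Estimates in $L^2$}
Take the scalar product of $Ly$ with $y$ and integrate over $\R^3_+\cup\R^3_-$. By \eqref{forms},
\[
\frac{d}{dt}\int y\cdot\cA_0y\,dx=2\int_{x_3=0}[q\xi_0^3]\,dx'+\int y\cdot\big(2Ly+(\p_t\cA_0+\p_i\cA_i-2E)y\big)\,dx .
\]
The boundary term is zero for admissible $y$, and Gronwall's inequality gives \eqref{L2}.

In Sections \ref{sec:tan}--\ref{sec:normal} we prove \eqref{Hs} as an \emph{a priori} estimate. There we assume that $z^*,y\in H^\infty(\Omega)$, that $y$ is admissible, and that $\|z^*\|_s\le\delta$ with $\delta$ small. We put
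\[
f=Ly,\qquad \cN=\|f\|_s+\delta\|y\|_s .
\]

\subsection{Tangential Derivatives}\label{sec:tan}
If $\p^\beta$ is tangential, then $\p^\beta y$ is admissible and $L\p^\beta y=\p^\beta f-[\p^\beta,L]y$. So \eqref{L2} and Lemma \ref{lem:calc} give
\begin{equation}\label{tan}
\|\p^\beta y\|_0\lesssim\cN\qquad\text{for }|\beta|\le s,\ \beta_3=0 .
\end{equation}

For operators that contain no $\p_3$, the same argument controls all derivatives. We need it for $\p_t$, for $D$, and for the operator acting on triples $\xi=(\xi_0,\xi_1,\xi_2)$ by
\[
\cW\xi=\big(\p_t\xi_0+2v_i\p_i\xi_0-\sigma_{ij}\p_i\xi_j,\ \ \p_t\xi_1-\p_1\xi_0,\ \ \p_t\xi_2-\p_2\xi_0\big).
\]

\begin{lemma}\label{lem:T}
Let $\cT$ be $\p_t$, $D$ or $\cW$. If $g\in H^\infty(\Omega)$ vanishes in the past, then $\|g\|_r\lesssim\|\cT g\|_r$ for $0\le r\le s$.
\end{lemma}

\begin{proof}
The operators $\p_t$, $D$ and $\diag(1,\sigma)\cW$ are symmetric hyperbolic and contain no $\p_3$. Their energy identities have no boundary term, which gives the case $r=0$. Applying this case to every $\p^\beta g$ with $|\beta|\le r$ and using Lemma \ref{lem:calc}, we get $\|g\|_r\lesssim\|\cT g\|_r+\delta\|g\|_r$. The last term is absorbed for small $\delta$.
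\end{proof}

The last equation of $Ly=f$ prescribes $D\vartheta$. Hence
\begin{equation}\label{theta}
\|Ey\|_s\lesssim\|\vartheta\|_s\lesssim\|f\|_s .
\end{equation}
We move $Ey$ to the right-hand side and invert $R$ and $\sigma$. With $M=B^{-1}R$, the other equations become
\begin{equation}\label{red}
\cW\xi+(M^{-1}\nabla q,0,0)=(h_0,h_1,h_2),\qquad \kappa\,\p_tq+\dv_B\xi_0=h_3,\qquad \|h\|_s\lesssim\|f\|_s .
\end{equation}

\subsection{Divergence and Vorticity Estimates}
Let $\curl_M\eta=\sum_{l=1}^3e_l\times M\p_l\eta$, and define
\[
\zeta_\alpha=\dv_B\xi_\alpha+\kappa\,\p_\alpha q,\qquad \omega_\alpha=\curl_M\xi_\alpha,\qquad\alpha=0,1,2 .
\]

\begin{lemma}\label{lem:divcurl}
We have $\|\zeta\|_{s-1}+\|\omega\|_{s-1}\lesssim\cN$.
\end{lemma}

\begin{proof}
Write $\mathcal R$ for any sum of terms $c_1(\p c_2)\,\p y$, where $c_1,c_2$ are smooth functions of $z^*$. By Lemma \ref{lem:calc}, $\|\mathcal R\|_{s-1}\lesssim\delta\|y\|_s$.

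By \eqref{red}, $\zeta_0=h_3$. In $\p_t\zeta_j-\p_j\zeta_0$ the second derivatives of $q$ cancel, so
\[
\p_t\zeta_j=\p_jh_3+\dv_B(\p_t\xi_j-\p_j\xi_0)+\mathcal R=\p_jh_3+\dv_Bh_j+\mathcal R .
\]
Next apply $\curl_M$ to each entry of the first equation in \eqref{red}. Since $\curl\nabla q=0$, we have $\curl_M(M^{-1}\nabla q)=\mathcal R$. The coefficients $v_i,\sigma_{ij}$ of $\cW$ are scalars and commute with the matrices $e_l\times M$, so $[\curl_M,\cW]\xi=\mathcal R$. Therefore
\[
\cW\omega=(\curl_Mh_0,\curl_Mh_1,\curl_Mh_2)+\mathcal R .
\]
Both right-hand sides are $O(\cN)$ in $H^{s-1}$. Now apply Lemma \ref{lem:T} with $r=s-1$.
\end{proof}

\subsection{Normal Derivatives}\label{sec:normal}
Write $g_1\equiv g_2$ if $\|g_1-g_2\|_{s-1}\lesssim\cN$. By Lemma \ref{lem:calc}, in a first-order expression in $y$ we may replace the coefficients by their background values, modulo $\equiv$. These values are $\bar B=\diag(-1,-1,1)$ and $\bar M=\bar\rho\bar B$. Lemma \ref{lem:divcurl}, \eqref{red} and \eqref{theta} then give
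\begin{gather*}
\p_3\xi_\alpha^3\equiv\dv'\xi_\alpha'-\bar\kappa\,\p_\alpha q,\qquad \p_3\xi_\alpha'\equiv-\nabla'\xi_\alpha^3,\\
\p_3q\equiv-\bar\rho\,(\p_t\xi_0^3\pm2\bar v\,\p_1\xi_0^3-\bar\sigma_{ij}\p_i\xi_j^3),\qquad \p_3\vartheta\equiv0 .
\end{gather*}
Thus $\p_3y\equiv\sum_{\alpha=0}^2\Lambda_\alpha\p_\alpha y$, with matrices $\Lambda_\alpha$ that are constant on each side. Each use of this relation trades one normal derivative for a tangential one. Starting from \eqref{tan}, induction on $\beta_3$ gives $\|\p^\beta y\|_0\lesssim\cN$ for all $|\beta|\le s$. So $\|y\|_s\lesssim\|f\|_s+\delta\|y\|_s$, which is \eqref{Hs} when $\delta$ is small enough. We fix $\delta_0$ so that all of the above holds for $\delta=2\delta_0$.

\subsection{Smooth Solutions}

\begin{lemma}\label{lem:smooth}
Let $z^*,f\in H^\infty(\Omega)$, with $\|z^*\|_s\le2\delta_0$ and $f$ vanishing in the past. Then $Ly=f$ has an admissible solution $y\in H^\infty(\Omega)$.
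\end{lemma}

\begin{proof}
Let $\cH^r$ be the space of functions with $\p^\beta y\in L^2(\Omega)$ for all $\beta$ such that $\beta_3\le r$. Constants in this proof may depend on all norms of $z^*$ and $f$.

\smallskip\noindent\emph{Step 1: a solution in $\cH^0$.}
Let $\cJ_\nu$ be the orthogonal projection of $L^2(\R^3)$ onto frequencies of size at most $\nu$. On the whole of $\R^3$ consider
\[
\cA_0\p_ty_\nu+\cJ_\nu\sum_{l=1}^3\cA_l\p_l\cJ_\nu y_\nu+Ey_\nu=f,\qquad y_\nu=0\ \text{ for }t\le0 .
\]
The coefficients may jump at $x_3=0$, but all their tangential derivatives are bounded. So this is a linear ordinary differential equation in $L^2(\R_{x_3};H^r(\R^2))$ for every $r$, smooth in $t$, and it has a solution $y_\nu\in\cH^0$.

Apply a tangential $\p^\beta$ and take the scalar product with $\p^\beta y_\nu$. The operator $\cJ_\nu\cA_3\p_3\cJ_\nu$ is skew-adjoint and commutes with $\p^\beta$, so it contributes nothing. The terms with $\cA_1,\cA_2$ are integrated by parts in $x'$. The commutators involve only tangential derivatives of order at most $|\beta|$. By Gronwall's inequality, every tangential derivative of $y_\nu$ is bounded in $L^2$ uniformly in $\nu$.

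A weak limit $y\in\cH^0$ vanishes in the past and solves $Ly=f$ in distributions on $(-T,T)\times\R^3$. In particular $\cA_3\p_3y\in L^2((-T,T)\times\R^3)$. Thus $y^{\rm n}=(\xi_0^3,q)$ belongs to $H^1((-T,T)\times\R^3)$ and has no jump.

\smallskip\noindent\emph{Step 2: normal regularity.}
Suppose that $y\in\cH^r$. The equation gives $\cA_3\p_3y\in\cH^r$, so $y^{\rm n}\in\cH^{r+1}$. Let $y^{\rm c}$ consist of the other components of $y$. The corresponding rows of $Ly=f$ have the form $\cT y^{\rm c}=\tilde f$. Here $\cT$ is a symmetric hyperbolic operator with smooth coefficients and without $\p_3$, and $\tilde f\in\cH^{r+1}$ is built from $f$, $y^{\rm n}$ and tangential derivatives of $y^{\rm n}$.

It follows that $g=\p_3^ry^{\rm c}\in\cH^0$ satisfies $\cT g\in\cH^1$. Take difference quotients of $g$ in $x_3$, directed away from the interface. Their images under $\cT$ are bounded in $\cH^0$. The tangential energy estimates for $\cT$, which need no boundary condition, then bound the quotients themselves in $\cH^0$. Hence $y\in\cH^{r+1}$, and by induction $y\in H^\infty(\Omega)$.
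\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}
Estimate \eqref{L2} has been proved, and it implies uniqueness. Approximate $z^*$ and $f$ in $H^s(\Omega)$ by functions in $H^\infty(\Omega)$. The approximations of $f$ can be taken to vanish in the past, by translating forward in time before mollifying. Lemma \ref{lem:smooth} gives smooth admissible solutions, and the \emph{a priori} estimate bounds them in $H^s(\Omega)$. The coefficients converge uniformly, so a weak limit is an admissible solution of $Ly=f$ satisfying \eqref{Hs}. \qed

\section{Compatibility Conditions and the Approximate Solution}\label{sec:app}

\subsection{Compatibility Conditions}
Equations \eqref{interior} express $\p_t(U,\Phi)$ as a smooth function of $(U,\nabla U,\nabla\Phi)$. By repeated differentiation, they express $\p_t^r(U,\Phi)$ through spatial derivatives of order at most $r$. Let $(U_{(r)},\Phi_{(r)})$ denote these expressions evaluated on the initial data.

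\begin{definition}\label{def:comp}
The data are \emph{compatible up to order $N$} if $[\Phi_{(r)}]=0$ for $0\le r\le N$ and $[\rho_{(r)}]=0$ for $0\le r\le N-1$.
\end{definition}

\subsection{The Approximate Solution}
We use the following classical fact. It is the local existence theorem and continuation principle for symmetric hyperbolic systems, combined with the $H^r$ energy estimate; see \cite{Kato} and \cite[Chapter 2]{Majda}.

\begin{proposition}\label{prop:Kato}
Consider a system $\mathcal B_0(z)\p_tz+\sum_{l=1}^3\mathcal B_l(z)\p_lz+\mathcal E(z)z=0$ on $\R^3$. Assume that the matrices are smooth near $z=0$, that $\mathcal B_0,\dots,\mathcal B_3$ are symmetric, and that $\mathcal B_0(0)$ is positive definite. Let $T>0$ and let $r\ge3$ be an integer. If $\|z^\ini\|_{H^r}$ is small enough, there is a solution with initial value $z^\ini$ in $\bigcap_{l=0}^rC^l([-T,T];H^{r-l}(\R^3))$. Its norm in this space is at most $C\|z^\ini\|_{H^r}$.
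\end{proposition}

\begin{lemma}\label{lem:app}
Under the hypotheses of Theorem \ref{thm:main}, with $\epsilon$ small, there is $z^a\in H^{s+1}(\Omega)$ such that
\begin{enumerate}
\item[\rm(i)] $\|z^a\|_{s+1}\lesssim\epsilon_0$ and $z^a|_{t=0}=Z^\ini-\bar Z${\rm;}
\item[\rm(ii)] $L(z^a)z^a=0$ for $t<0${\rm;}
\item[\rm(iii)] $\bar Z+z^a$ satisfies \eqref{SB} for $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each sign, extend the perturbations of $\rho^\ini$, $v^\ini$, $(F^\ini)'$ and $\Phi^\ini$ from $\R^3_\pm$ to $\R^3$ by a bounded extension operator. Define the third row of $F^\ini$ by \eqref{c1}. Then \eqref{Zin} gives data on $\R^3$ within $C\epsilon_0$ of a constant state in $H^{s_0-1}=H^{s+2}$. Proposition \ref{prop:Kato} yields two solutions $Z^\pm$ of \eqref{S} on $[-T,T]\times\R^3$. By the Sobolev embedding they are of class $C^s$.

By Proposition \ref{prop:back}, each $Z^\pm$ gives a solution of \eqref{interior} with $U\in C^s$ and $\Phi\in C^{s+1}$, which takes the prescribed data on $\R^3_\pm$. On $\{0\}\times\R^3_\pm$ we therefore have
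\[
\p_t^r\rho=\rho_{(r)},\qquad \p_t^ru_0^3=\p_t^{r+1}\Phi=\Phi_{(r+1)},\qquad 0\le r\le s .
\]
Let $g(t,x')$ be the trace on $x_3=0$ of the $(u_0^3,p)$-components of $Z^+-Z^-$. By the trace theorem, its norm in $H^{s+1}((-T,T)\times\R^2)$ is $O(\epsilon_0)$. Compatibility up to order $s_0-2=s+1$ gives $\p_t^rg|_{t=0}=0$ for $0\le r\le s$. Hence $\mathbf 1_{\{t>0\}}g$ is also $O(\epsilon_0)$ in $H^{s+1}$.

Choose $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. Start from $Z^\pm-\bar Z$ on $\pm x_3>0$, and on the side $x_3>0$ subtract $\chi(x_3)\mathbf 1_{\{t>0\}}g$ from the components $(u_0^3,p)$. The resulting function $z^a$ satisfies (i)--(iii).
\end{proof}

\section{Picard Iteration and Proof of Theorem \ref{thm:main}}\label{sec:iter}

\subsection{The Iterative Scheme}
We look for a solution of the form $z=z^a+y$. For a constant $C_1$ to be chosen, let
\[
\mathbb X=\{y\in H^s(\Omega):\ y\text{ is admissible and }\|y\|_s\le C_1\epsilon_0\}.
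\]
This set is weakly compact in $H^s(\Omega)$, so it is complete for the $L^2$ distance. Once $C_1$ is fixed, we take $\epsilon$ so small that $\|z^a+y\|_s\le\delta_0$ for all $y\in\mathbb X$.

Given $y\in\mathbb X$, let $\tilde y$ be the admissible solution of
\begin{equation}\label{iter}
L(z^a+y)\tilde y=-L(z^a+y)z^a .
\end{equation}
The right-hand side vanishes in the past by Lemma \ref{lem:app}(ii). By Lemmas \ref{lem:calc} and \ref{lem:app}(i), its $H^s$ norm is $\lesssim\|z^a\|_{s+1}\lesssim\epsilon_0$. So Theorem \ref{thm:lin} applies and gives $\|\tilde y\|_s\le C\epsilon_0$, with $C$ independent of $C_1$. We choose $C_1=C$. Then $y\mapsto\tilde y$ maps $\mathbb X$ into itself.

For $y_1,y_2\in\mathbb X$, subtracting the two equations \eqref{iter} gives
\[
L(z^a+y_1)(\tilde y_1-\tilde y_2)=\big(L(z^a+y_2)-L(z^a+y_1)\big)(z^a+\tilde y_2).
\]
By \eqref{L2},
\[
\|\tilde y_1-\tilde y_2\|_0\lesssim\|z^a+\tilde y_2\|_{W^{1,\infty}(\Omega)}\|y_1-y_2\|_0\lesssim\epsilon_0\|y_1-y_2\|_0 .
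\]
For small $\epsilon$ the map is a contraction, and it has a fixed point $y\in\mathbb X$.

\subsection{Proof of Theorem \ref{thm:main}}
Let $z=z^a+y$ and $Z=\bar Z+z$. Then $L(z)z=0$ and $\|z\|_s\lesssim\epsilon_0$. In particular $Z$ is $C^1$ with bounded derivatives on each side. By Lemma \ref{lem:app} and the admissibility of $y$, it equals $Z^\ini$ at $t=0$ and satisfies \eqref{SB} for $t>0$.

Proposition \ref{prop:back}, applied on each half-space, gives a solution $(U,\Phi)$ of \eqref{interior} on $[0,T]$ with the prescribed data. It also gives the assertions about \eqref{c1} and \eqref{c2}. From $[p]=0$ we get $[\rho]=0$. From $[\p_t\Phi]=[u_0^3]=0$ and $[\Phi^\ini]=0$ we get $[\Phi]=0$. So \eqref{jump} holds.

By \eqref{UZ} and \eqref{gradPhi}, both $U-\bar U$ and $\nabla_{t,x}(\Phi-x_3)$ are smooth functions of $z$ that vanish at $z=0$. They are therefore $O(\epsilon_0)$ in $H^s$. Also
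\[
\Phi-x_3=\Phi^\ini-x_3+\int_0^tu_0^3\,dt'
\]
is $O(\epsilon_0)$ in $L^2$. Hence $\Phi-x_3$ is $O(\epsilon_0)$ in $H^{s+1}$, and its trace $\varphi$ is $O(\epsilon_0)$ in $H^{s+1/2}$. Since $s=s_0-3$, this is the estimate of the theorem. \qed

\begin{thebibliography}{99}

\bibitem{CW} G.-Q. Chen and Y.-G. Wang, \emph{Existence and stability of compressible current-vortex sheets in three-dimensional magnetohydrodynamics}, Arch. Ration. Mech. Anal., 187 (2008), 369--408.

\bibitem{CHW1} R. M. Chen, J. Hu, and D. Wang, \emph{Linear stability of compressible vortex sheets in two-dimensional elastodynamics}, Adv. Math., 311 (2017), 18--60.

\bibitem{CHW2} R. M. Chen, J. Hu, and D. Wang, \emph{Linear stability of compressible vortex sheets in 2D elastodynamics: variable coefficients}, Math. Ann., 376 (2020), 863--912.

\bibitem{CHWWY} R. M. Chen, J. Hu, D. Wang, T. Wang, and D. Yuan, \emph{Nonlinear stability and existence of compressible vortex sheets in 2D elastodynamics}, J. Differential Equations, 269 (2020), 6899--6940.

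\bibitem{CHWY1} R. M. Chen, F. Huang, D. Wang, and D. Yuan, \emph{Stabilization effect of elasticity on three-dimensional compressible vortex sheets}, J. Math. Pures Appl., 172 (2023), 105--138.

\bibitem{CHWY} R. M. Chen, F. Huang, D. Wang, and D. Yuan, \emph{Nonlinear stability of compressible vortex sheets in three-dimensional elastodynamics}, arXiv:2503.16758.

\bibitem{CS} J.-F. Coulombel and P. Secchi, \emph{Nonlinear compressible vortex sheets in two space dimensions}, Ann. Sci. \'Ec. Norm. Sup\'er. (4), 41 (2008), 85--139.

\bibitem{FM} J. Francheteau and G. M\'etivier, \emph{Existence de chocs faibles pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Ast\'erisque, 268 (2000).

\bibitem{F} K. O. Friedrichs, \emph{Symmetric hyperbolic linear differential equations}, Comm. Pure Appl. Math., 7 (1954), 345--392.

\bibitem{FR} E. Frieman and M. Rotenberg, \emph{On hydromagnetic stability of stationary equilibria}, Rev. Modern Phys., 32 (1960), 898--902.

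\bibitem{Kato} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal., 58 (1975), 181--205.

\bibitem{LWZ} H. Li, W. Wang, and Z. Zhang, \emph{Well-posedness of the free boundary problem in incompressible elastodynamics}, J. Differential Equations, 267 (2019), 6604--6643.

\bibitem{LLZ} F.-H. Lin, C. Liu, and P. Zhang, \emph{On hydrodynamics of viscoelastic fluids}, Comm. Pure Appl. Math., 58 (2005), 1437--1471.

\bibitem{Majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, New York, 1984.

\bibitem{Miles} J. W. Miles, \emph{On the disturbed motion of a plane vortex sheet}, J. Fluid Mech., 4 (1958), 538--552.

\bibitem{Rauch} J. Rauch, \emph{Symmetric positive systems with boundary characteristic of constant multiplicity}, Trans. Amer. Math. Soc., 291 (1985), 167--187.

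\bibitem{Schochet} S. Schochet, \emph{The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit}, Comm. Math. Phys., 104 (1986), 49--75.

\bibitem{Secchi} P. Secchi, \emph{Well-posedness of characteristic symmetric hyperbolic systems}, Arch. Rational Mech. Anal., 134 (1996), 155--197.

\bibitem{Serre} D. Serre, \emph{Systems of Conservation Laws 2}, Cambridge University Press, Cambridge, 2000.

\bibitem{ST} T. C. Sideris and B. Thomases, \emph{Global existence for three-dimensional incompressible isotropic elastodynamics via the incompressible limit}, Comm. Pure Appl. Math., 58 (2005), 750--788.

\bibitem{T05} Y. Trakhinin, \emph{Existence of compressible current-vortex sheets: variable coefficients linear analysis}, Arch. Ration. Mech. Anal., 177 (2005), 331--366.

\bibitem{T09} Y. Trakhinin, \emph{The existence of current-vortex sheets in ideal compressible magnetohydrodynamics}, Arch. Ration. Mech. Anal., 191 (2009), 245--310.

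\bibitem{T18} Y. Trakhinin, \emph{Well-posedness of the free boundary problem in compressible elastodynamics}, J. Differential Equations, 264 (2018), 1661--1715.

\bibitem{Z} J. Zhang, \emph{Local well-posedness and incompressible limit of the free-boundary problem in compressible elastodynamics}, Arch. Ration. Mech. Anal., 244 (2022), 599--697.

\end{thebibliography}

\end{document}
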